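\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Can Reordering Make a Spectral Trace Formula Converge?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gutzwiller sum for the level density of a chaotic system can
be made to converge on the real energy axis by reordering its terms, with no
weights and no subtractions. If the sum has a meromorphic continuation, one
ordering serves all energies outside a discrete set. We also find how much
disorder is needed. When periods may be out of order by at most a factor
$\kappa$, and the divergence is due to a single pole, we determine the sharp
threshold energy for convergence. For the Riemann zeros we obtain,
unconditionally, an ordering of the primes in which the Euler product converges
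on the critical line, as well as a reordering criterion equivalent to the
Riemann hypothesis.
\end{abstract}

\maketitle

Trace formul\ae\ express the level density of a quantum system through the
periodic orbits of its classical limit \cite{Gutzwiller}. When the motion is
chaotic, the orbits multiply faster than their amplitudes decay, and the sum
converges absolutely only at complex energies beyond the ``entropy barrier''.
On the real axis its meaning depends on the order of the terms.

Doron \cite{Doron} asked whether truncation, combined if necessary with a
reordering, can make the sum converge conditionally. For the Riemann zeros he
traced the failure of the ordering by period to the mean density of orbits,
which produces an exponentially growing edge term. His remedy weights the terms
with an energy window and a time window. It rests on an assumed interchange of
limits, and was tested numerically. The other remedies known to us also change
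the sum. They subtract the mean contribution \cite{Guinand}, smooth
\cite{ASS}, resum by a functional equation \cite{BK}, or use harmonic inversion
\cite{Main}. Likewise, the Euler product of $\zeta$ is used in the critical
strip either with a cutoff tied to the height \cite{Gonek} or with a factor that
compensates for the pole \cite{Akatsuka,Kawalec}. Rearrangements of Dirichlet
series have been studied in the strip where the series already converges, and
there they can often produce any analytic function \cite{Banaszczyk,Bayart}. A
reordering is therefore informative only if one knows its limit, and how far it
moves the terms.

Here we answer the question about reordering and settle both of these points.
We first show that an increasing family of windows can be replaced by a
permutation of the orbits. Combined with a classical summation method, this
gives convergence. Our main result is then the exact amount of disorder that
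convergence requires, which we obtain from an optimal window and a lower bound
valid for all orderings.

We set $\hbar=1$ and take the actions to be linear in the spectral variable $E$,
as they are for billiards and geodesic flows when $E$ is the wavenumber. The
$r$th repetition of a primitive orbit $p$ is treated as an orbit $j$ of period
$T_j=rT_p$ and amplitude $a_j=T_pe^{-ir\nu_p\pi/2}|\det(M_p^r-I)|^{-1/2}$, where
$\nu_p$ is the Maslov index and $M_p$ the monodromy matrix. The fluctuating level
density is formally $\pi^{-1}\re G(-iE)$, with
\begin{equation}
 G(s)=\sum_j a_je^{-sT_j}. \label{G}
\end{equation}
We assume only that $0<T_j\to\infty$, that $|a_j|\le Ce^{-\lambda T_j}$ for some
$\lambda>0$, and that the abscissa of absolute convergence $P$ is finite and
positive. The letters $C,c$ denote positive constants. Call $s$ {\em accessible}
if $G$ continues analytically to a neighborhood of the ray $s+[0,\infty)$.

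{\bf (A)} {\em There is an ordering of the orbits in which (\ref{G}) converges
to the continuation of $G$, locally uniformly, at all accessible $s$ with
$\re s>-\lambda$.}

For the next two statements the $a_j$ are real, and $G$ is meromorphic in a
neighborhood of $\re s\ge0$. An ordering has {\em distortion at most} $\kappa$
if, with finitely many exceptions, no orbit comes after one whose period is more
than $\kappa$ times its own. It {\em succeeds above} $E_0>0$ if
$\sum_ja_j\cos ET_j$ converges to $\re G(-iE)$ at every $E\ge E_0$ for which
$-iE$ is not a pole. It {\em fails above} $E_0$ if the partial sums are unbounded
for a set of $E>E_0$ of positive measure. For $\kappa>1$ define
\begin{equation}
 \Phi(x)=\int_1^x\frac{(v_0^2-v^2)\,dv}{\sqrt{(v^2-1)(\kappa^2-v^2)}},
 \qquad E_*(\kappa)=P\min_{1<x<\kappa}\frac{x}{\Phi(x)}, \label{Estar}
\end{equation}
where $v_0\in(1,\kappa)$ is fixed by $\Phi(\kappa)=0$.

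{\bf (B)} {\em Suppose that the only pole of $G$ in $\re s>0$ is a simple pole
at $P$. If $E_0>E_*(\kappa)$, some ordering of distortion at most $\kappa$
succeeds above $E_0$, with an error exponentially small in the longest period
included. If $E_0<E_*(\kappa)$, every such ordering fails above $E_0$. The same
holds for the complex sum $\sum_ja_je^{iET_j}$, with limit $G(-iE)$ and
threshold}
\begin{equation}
 E_*^{\rm c}(\kappa)=\frac{2P\sqrt\kappa}{\kappa-1}. \label{Ec}
\end{equation}

{\bf (C)} {\em If $G$ has finitely many poles in $\re s>0$, then for every
$\kappa>1$ some ordering of distortion at most $\kappa$ succeeds above some
$E_0$. Conversely, if one such ordering does not fail above $E_0$, all poles in
$\re s>0$ satisfy $|\im s|\le E_0+(P+1)\sqrt{17\kappa}$, and so are finite in
number.}

We begin by turning windows into orderings. Let $0=W_0\le W_1\le W_2\le\cdots$ be
functions of $t\ge0$ with values in $[0,1]$ and bounded support, such that
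$W_k=1$ on $[0,L_k]$, where $L_k\ge k\ge1$. Put
$S_k(s)=\sum_ja_jW_k(T_j)e^{-sT_j}$. We claim that the orbits can be listed in
consecutive finite stages with two properties. First, orbit $j$ is in stage $k$
only if $W_k(T_j)>W_{k-1}(T_j)$. Second, every partial sum that ends in stage
$k+1$ equals
\begin{equation}
 (1-\theta)S_k(s)+\theta S_{k+1}(s)
 +O\bigl(L_k^2e^{-(\lambda+\re s)L_k}\bigr) \label{round}
\end{equation}
for some $\theta\in[0,1]$ independent of $s$, locally uniformly in
$\re s>-\lambda$.

To see this, consider the cell of orbits with $n\le T_j<n+1$, where $n$ is an
integer. Give each the vector of moments
$u_j=(a_j(T_j-n)^m)_{m=0}^n\in\mathbb C^{n+1}$, whose maximum norm is at most
$Ce^{-\lambda n}$. The numbers $x_{jk}=W_k(T_j)-W_{k-1}(T_j)$ are nonnegative,
sum to 1 over $k$, and vanish for $k>n+1$. As in the rounding method of Beck and
Fiala \cite{BF}, consider the polytope of arrays $y_{jk}\ge0$ that vanish where
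$x_{jk}$ does and satisfy
\[
 \sum_ky_{jk}=1,\qquad \sum_jy_{jk}u_j=\sum_jx_{jk}u_j .
\]
It is bounded and nonempty, so it has a vertex. A vertex has no more nonzero
entries than there are real equations. Hence at most $2(n+1)^2$ orbits have more
than one nonzero entry. Assign each orbit to a stage $k$ with $y_{jk}>0$. The
moments of the orbits in stages $1,\dots,k$ then add up to
$\sum_jW_k(T_j)u_j+O((n+1)^2e^{-\lambda n})$.

Within a stage we use the Steinitz lemma: vectors of norm at most 1 in a real
$d$-dimensional normed space, with sum zero, can be ordered so that all partial
sums have norm at most $d$ \cite{GS}. Apply it to the $M$ orbits of a given cell
and stage, after subtracting their mean vector. The first $i$ of them then carry
the fraction $i/M$ of their total moments, up to $O((n+1)e^{-\lambda n})$. Stamp
the $i$th with the number $i/M$, and list the whole stage by increasing stamp. In
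every cell, a partial sum that ends at stamp $\theta$ in stage $k+1$ now has the
moments of the window $(1-\theta)W_k+\theta W_{k+1}$, up to
$O((n+1)^2e^{-\lambda n})$. Cells with $n+1\le L_k$ are complete and give no
error. In the others, expand $e^{-s(T_j-n)}$ in powers of $T_j-n$. The powers
above $n$ contribute $O(C^n/n!)$, since $\sum|a_j|$ over the cell is
$O(e^{(P+1)n})$. Summing over the cells proves (\ref{round}).

It remains to find windows for which $S_k$ converges. Let $f$ be a probability
density on $t>0$, and put $W(t)=\int_t^\infty f$ and
$\phi(z)=\int f(t)e^{zt}dt$. In both cases below $\phi$ is entire and is
$O(1/|z|)$ on vertical lines. Fourier inversion then gives, for
$X>\max(P,\re s)$,
\begin{equation}
 \sum_ja_jW(T_j)e^{-sT_j}
 =\frac1{2\pi i}\int_{\re s'=X}G(s')\,\frac{\phi(s'-s)}{s'-s}\,ds'.
 \label{Perron}
\end{equation}
We deform the line into a contour $\Gamma$ with a rectangular indentation that
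passes to the left of $s$. The residue at $s'=s$ is $G(s)$. The error consists of
the integral over $\Gamma$ and the residues at any poles of $G$ that are crossed.

For (A) we use Lindel\"of's factor $f(t)=t^{-\alpha t}/N_\alpha$, where the
normalization $N_\alpha$ tends to infinity as $\alpha\to0$. Summation of
Dirichlet series at accessible points by such factors goes back to M.~Riesz
\cite{Riesz}. For $\alpha\le1$ we have $f\le2/N_\alpha$, and
\[
 |\phi(z)|\le\frac{2}{N_\alpha|\re z|}\quad(\re z<0),\qquad
 |\phi(z)|\le\frac{1}{N_\alpha(|\im z|-\pi\alpha/2)}
 \quad(|\im z|>\pi\alpha/2).
\]
The second bound follows by rotating the path onto the imaginary axis, where
$|t^{-\alpha t}|=e^{\pi\alpha|t|/2}$. At an accessible $s$ a thin indentation
meets no singularity, so (\ref{Perron}) equals $G(s)+O(1/N_\alpha)$, locally
uniformly. Also, $W\to1$ on bounded intervals, and $W$ decays faster than any
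exponential. Starting with $L_1=1$, take $\alpha_k<1/k$ so small, and then
$L_{k+1}\ge L_k+1$ so large, that replacing $W$ by 1 on $[0,L_k]$ and by 0 beyond
$L_{k+1}$ changes the sum by less than $1/k$ for $|s|\le k$. The modified windows
increase with $k$, and (\ref{round}) proves (A).

This ordering has no bound on its distortion. For (B) we need a window that falls
from 1 to 0 between $L$ and $\kappa L$. We record the properties of $\Phi$, which
can be read off from (\ref{Estar}). On $[1,\kappa]$ it is strictly concave, with
$\Phi'$ decreasing from $+\infty$ to $-\infty$. It continues to the upper half
plane, where $\Phi'(w)=-i+O(w^{-2})$ at infinity, and
$\Phi(-x)=\Phi(x)+2ib$ for $1\le x\le\kappa$, with $b>0$. Let $\Sigma$ be the
real axis without the two gaps $1<|x|<\kappa$. The function $h=\re\Phi$, extended
by $h(\bar w)=h(w)$, vanishes on $\Sigma$ and is positive and harmonic elsewhere.
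At infinity
\begin{equation}
 h(w)=|\im w|\,\bigl(1+O(|w|^{-2})\bigr). \label{h}
\end{equation}
Thus $h$ is the Martin function of the complement of $\Sigma$.

Fix $E_1$ with $E_*<E_1<E_0$, so that
\[
 \Delta=\max_{1\le x\le\kappa}\,[E_1\Phi(x)-Px]>0 .
\]
Let $B(w)=\cosh(E_1L\Phi(w))$, with $L$ a large multiple of $\pi/(bE_1)$. Then
$B(-x)=B(x)$ on the gaps, and $|B|\le e^{E_1Lh}$. Such functions are the
classical extremals of Akhiezer and Levin \cite{Comb}, and their one-gap versions
are relatives of the Chebyshev and Kaiser windows \cite{Harris}. Put
\begin{equation}
 Q(x)=\int_1^x e^{PLy}(x_0^2-y^2)B(y)\,dy,\qquad
 f(Lx)=\frac{e^{-2PLx}Q(x)}{NL}\quad(1\le x\le\kappa). \label{window}
\end{equation}
Here $x_0\in(1,\kappa)$ is fixed by $Q(\kappa)=0$, which makes $Q\ge0$. We set
$f=0$ elsewhere and choose $N$ to normalize it. An integration by parts gives
\begin{equation}
 \phi(z)=\frac{J(z-P)}{NL\,(2P-z)},\qquad
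 J(\xi)=\int_1^\kappa e^{\xi Lx}(x_0^2-x^2)B(x)\,dx. \label{phi}
\end{equation}

As $L\to\infty$, Laplace's method shows that $x_0$ tends to the maximum point of
the concave function $Px+E_1\Phi(x)$. For $x\le x_0$ the integrand of $Q$ is
nonnegative. For $x\ge x_0$ we write $Q$ as the integral of its modulus over
$[x,\kappa]$. In both cases
$Q(x)\le\exp L[Px+E_1\Phi(x)+o(1)]$, uniformly on $[1,\kappa]$. The part of the
integral within $1/L$ of $x$ gives the matching lower bound, locally uniformly in
$(1,\kappa)$. Hence, in the same sense,
\begin{equation}
 N=e^{L(\Delta+o(1))},\qquad f(Lx)=e^{-L(I(x)+o(1))},\qquad
 I(x)=\Delta+Px-E_1\Phi(x). \label{LD}
\end{equation}
The function $I$ is strictly convex and nonnegative, and vanishes at one interior
point $x_1$.

These windows increase along a geometric sequence. Take $\tau>1$ close to 1, and
admissible lengths $L_k=\tau^{k+k_0}+O(1)$ with $k_0$ large. At $t=L_kx$ the
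exponents of $f_k$ and $f_{k+1}$, in units of $L_k$, are $I(x)$ and
$\tau I(x/\tau)$. For $\tau\le x\le x_1$ the second is strictly larger, because
$I$ decreases there. For $\tau x_1\le x\le\kappa$ it is strictly smaller, because
convexity gives
\[
 I(x/\tau)\le\frac{x/\tau-x_1}{x-x_1}\,I(x)<\frac{I(x)}\tau .
\]
By continuity there is a small $\delta>0$ such that $f_{k+1}\le f_k$ for
$x\le x_1+\delta$, and $f_{k+1}\ge f_k$ for $x\ge\tau x_1-\delta$. Integration
gives $W_{k+1}\ge W_k$ in both ranges. Between them $W_k\to0$ and $W_{k+1}\to1$,
so the inequality holds everywhere. An orbit in stage $k$ has
$L_{k-1}<T_j<\kappa L_k$, and the ordering therefore has distortion at most
$\tau^2\kappa$. Since $E_*$ is continuous in $\kappa$, we may start from a
slightly smaller $\kappa$ and absorb the factor $\tau^2$.

Next we bound $\phi$. There is an $R$ such that, for each $\delta>0$ and all
sufficiently small $\eta>0$,
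\begin{subequations}
\begin{align}
 |\phi(z)|&\le e^{-\eta L} &&(\re z=-\eta), \label{b1}\\
 |\phi(z)|&\le Ce^{-cL}/|z| &&(-\eta\le\re z\le P+\eta,\ |\im z|\ge R),
 \label{b2}\\
 |\phi(z)|&\le Ce^{-cL} &&(|\re z|\le\eta,\ |\im z|\ge\delta). \label{b3}
\end{align}
\end{subequations}
The first holds because $f$ vanishes below $L$. For the others we may assume
$\im z>0$. To obtain (\ref{b2}), move the path in $J$ to the polygon with
vertices $1,\,0,\,i,\,\kappa+1+i,\,\kappa+1,\,\kappa$. On it $h(w)\le C_1\im w$
for some $C_1$. With $R=C_1E_1$ we get $|J(z-P)|\le Ce^{\eta(\kappa+1)L}$, which is
exponentially smaller than $N$. To obtain (\ref{b3}), use the path
$w=x+i\omega\psi(x)$, where $\omega>0$ is small and $\psi$ is a smooth function
with values in $[0,1]$, supported inside the gap and equal to 1 near $x_1$. Since
$\Phi$ is real on the gap, the integrand is at most
\[
 C\exp L\bigl[\Delta-I(x)-\delta\omega\psi+C\omega^2\psi^2+\eta\kappa\bigr].
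\]
The bracket stays below $\Delta-c$ if first $\omega$ and then $\eta$ is small.

Now put $s=-iE$ in (\ref{Perron}), with $E\ge E_0$ in a bounded range, and take
$X=P+\eta$. Let the indentation reach $\re s'=-\eta$, and make it so tall that
its horizontal sides miss the poles and are at distance at least $R$ from $s$.
For small $\eta$ no pole with $\re s'<0$ is crossed. The integral over $\Gamma$
is exponentially small by (\ref{b1}) and (\ref{b2}). If $s$ is not a pole, so are
the residues at poles on the imaginary axis, by (\ref{b3}) and Cauchy's
estimates. There remains the pole at $P$, whose residue $r_0$ is real. It is the
source of Doron's edge term, and by (\ref{phi}) it contributes
\begin{equation}
 \frac{r_0\,J(iE)}{NL\,(P^2+E^2)}. \label{edge}
\end{equation}
The window (\ref{window}) was designed to make the denominator real. Since $B$ is
even on the gaps, $2\re J(iE)$ is the integral of $e^{iELw}(x_0^2-w^2)B(w)$ over
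both gaps. By (\ref{h}) there is a fixed large upper semicircle on which
$E_1h(w)\le E_0\im w$. Cauchy's theorem replaces the gaps by this semicircle and
by segments of $\Sigma$, where the integrand is bounded. Thus $\re J(iE)=O(1)$,
and the real part of (\ref{edge}) is $O(1/N)$.

Together with (\ref{round}), this proves the first half of (B) for the level
density. It also proves the first half of (C). With any $E_1>E_*$, and $E$ large
enough, all the poles in $\re s'>0$ fall under (\ref{b2}).

We apply these results to three families. For the Riemann zeros the orbits are
the prime powers $n$, with $T=\log n$ and $a=-\Lambda(n)/\sqrt n$, so that
$G(s)=(\zeta'/\zeta)(\frac12+s)$ and $P=\frac12$. The hypothesis of (B) is the
Riemann hypothesis (RH). Without it, we can apply (A) to the sum of
$p^{-1/2-s}$ over primes. The function
$\sum_pp^{-w}-\log\zeta(w)+\frac12\log\zeta(2w)$ continues analytically to
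$\re w>\frac13$, and $\zeta\ne0$ on $\re w\ge1$. So $\sum_pp^{-w}$ converges to
its continuation at both $w=\frac12+iE$ and $w=1+2iE$, unless $E$ is zero or the
ordinate of a zero. Higher powers of the primes converge absolutely. Hence,
{\em unconditionally, there is one ordering of the primes in which}
\begin{equation}
 \prod_p\bigl(1-p^{-1/2-iE}\bigr)^{-1}=\zeta(\tfrac12+iE) \label{Euler}
\end{equation}
{\em for every real $E\ne0$ that is not the ordinate of a zero.}

For a closed hyperbolic surface, $G(s)=(Z'/Z)(\frac12+s)$, where $Z$ is Selberg's
zeta function, and $P=\frac12$. The poles in $\re s\ge0$ lie at the points $s$
for which $\frac14-s^2$ is a Laplace eigenvalue \cite{Hejhal}. Thus (A) gives
convergence at all $E>0$ off the spectrum, and (C) always applies. So does (B)
when the first nonzero eigenvalue is at least $\frac14$.

For these surfaces, and for $\zeta$ under RH, the delta peaks are recovered as
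well. The functional equation gives $\pi^{-1}\re G(-iE)=-\bar d(E)$ between the
levels $E_m$, where $\bar d$ is the smooth density. Choose the indentation to
enclose a compact interval of $E>0$ for (A), or of $E\ge E_0$ for (B), and keep
the residues at the enclosed levels. Uniformly on the interval,
\[
 \bar d(E)+\frac1\pi\re S_k(-iE)
 =\sum_m\int f_k(t)\,\frac{\sin(E-E_m)t}{\pi(E-E_m)}\,dt+o(1),
\]
with levels repeated by multiplicity. The mass of $f_k$ escapes to infinity. So
the integral of the right side over the interval tends to the number of levels in
it, those at the ends counting $\frac12$. By (\ref{round}), the same is true for
the reordered partial sums.

For any smooth contact Anosov flow, Faure and Tsujii \cite{FT} proved that the
Gutzwiller--Voros zeta function is meromorphic in $\mathbb C$, with finitely many
zeros and poles in $\re s>\sigma$ for each $\sigma>0$. Its logarithmic derivative
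is (\ref{G}) with $\nu_p=0$. This covers geodesic flows on closed manifolds of
variable negative curvature. There (A) gives convergence at all real energies
outside a discrete set. Also, (C) applies to the amplitudes $a_je^{-\sigma T_j}$,
that is, to the density with any Lorentzian smoothing of width $0<\sigma<P$.

We turn to the obstruction. Fix an ordering of distortion at most $\kappa$ that
does not fail above $E_0$. For large real $L$, let $\mathcal A_L$ be its shortest
initial segment that contains all orbits with $T_j\le L$. It contains no period
above $\kappa L$. Put $Y_L(E)=\sum_{j\in\mathcal A_L}a_j\cos ET_j$. Then
\begin{equation}
 |Y_L(E)|\le Ce^{(P+1)\kappa L}\quad(E\in\mathbb R),\qquad
 \max_{E_0\le|E|\le R}|Y_L(E)|\le e^{o(L)} \label{Y}
\end{equation}
for every fixed $R$. To prove the second bound, note that $Y_L$ is within 1 of
its Taylor polynomial of degree $O(L)$ on $[0,R]$. For any $\theta>0$, the $Y_L$
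are bounded uniformly in $L$ on all but a fraction $\theta$ of $[E_0,R]$. By the
Remez inequality \cite{BE}, a polynomial of degree $n$ that is bounded by $M$ on
all but a fraction $\theta\le\frac12$ of an interval is bounded by
$Me^{Cn\sqrt\theta}$ on the whole of it. Letting $\theta\to0$ gives the claim.

Assume the hypothesis of (B), and suppose that $E_0<E_*(\kappa)$. Choose
$\eta>0$ so small that $E_0<E_*(\kappa')$, where
$\kappa'=(\kappa+\eta)/(1-\eta)$, and set $L'=(1-\eta)L$. In this argument
$\Phi$, $h$ and $\Sigma$ refer to $\kappa'$, so that
$\Delta'=\max[E_0\Phi(x)-Px]$ is negative. With the Gaussian
$g(t)=(4\pi\epsilon L)^{-1/2}e^{-t^2/4\epsilon L}$, define
\begin{equation}
 \mu(t)=\sum_{j\in\mathcal A_L}a_j\,[g(t-T_j)+g(t+T_j)]
 =\frac1\pi\int Y_L(E)\,e^{-\epsilon LE^2+iEt}\,dE. \label{mu}
\end{equation}
Let $\rho(t)$ be the same integral restricted to $|E|\le E_0$. It is entire, of
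exponential type at most $E_0$, and bounded on the real axis. By (\ref{Y}),
$\rho-\mu=O(1)$ uniformly in real $t$. This estimate and those that follow also
hold for two derivatives in $t$.

Fix $\epsilon$ so small that $\eta^2/4\epsilon>(P+1)\kappa$. Since
$\sum|a_j|e^{-(P+1)T_j}$ converges, $\mu=O(1)$ for $|t|\ge\kappa'L'$. For the
same reason, when $|t|\le L'$ we may extend the sum in (\ref{mu}) to all orbits
at a cost $O(1)$. Now
\begin{equation}
 \sum_ja_jg(t-T_j)=\frac1{2\pi i}\int_{\re s=P+1}G(s)\,
 e^{st+\epsilon Ls^2}\,ds. \label{Gauss}
\end{equation}
Indent the line as far as $\re s=\delta>0$, between heights so large that the
Gaussian factor makes the rest of the contour negligible. For every small
$\delta$ this yields
\begin{equation}
 \rho(t)=2r_0e^{\epsilon P^2L}\cosh Pt+O(e^{2\delta L})\quad(|t|\le L'),
 \qquad \rho(t)=O(1)\quad(|t|\ge\kappa'L'). \label{rho}
\end{equation}

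The function $D=\rho''-P^2\rho$ is therefore $O(e^{2\delta L})$ on the set
$L'\Sigma$. Moreover, $\log|D(L'w)|-E_0L'h(w)$ is subharmonic off $\Sigma$, and
is bounded above by (\ref{h}). The Phragm\'en--Lindel\"of principle gives
$|D(L'x)|\le C\exp[2\delta L+E_0L'\Phi(x)]$ for $1\le x\le\kappa'$. Hence
\[
 \Bigl|\int_{L'}^{\kappa'L'}e^{-Pt}D(t)\,dt\Bigr|
 \le CL\,e^{2\delta L+\Delta'L'}\longrightarrow0
\]
if $\delta$ is small. But the integrand is a total derivative, and (\ref{rho})
gives the integral as
\[
 \Bigl[e^{-Pt}(\rho'+P\rho)\Bigr]_{L'}^{\kappa'L'}
 =-2Pr_0e^{\epsilon P^2L}+o(1).
\]
This contradiction proves the second half of (B) for the level density.

For the complex sum, both arguments apply with the single gap $(1,\kappa)$ and
$\Phi(w)=\sqrt{(w-1)(\kappa-w)}$. In the construction $L$ is then unrestricted,
and the semicircle bounds $J(iE)$ itself, so that all of (\ref{edge}) is small.
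In the obstruction we replace $\cos ET_j$ by $\frac12e^{-iET_j}$ and drop
$g(t+T_j)$. The first part of (\ref{rho}) then holds for all $t\le L'$, with
$e^{Pt}$ in place of $2\cosh Pt$. The maximum of $\Phi(x)/x$ is now
$(\kappa-1)/(2\sqrt\kappa)$, which gives (\ref{Ec}) and completes (B).

The two choices of $\Phi$ differ on the gap by $O((\kappa-1)^2)$ as $\kappa\to1$,
because the factor $(v_0+v)/\sqrt{(v+1)(\kappa+v)}$ in (\ref{Estar}) is
$1+O(\kappa-1)$. Both thresholds are thus asymptotic to $2P/(\kappa-1)$. To
converge from a high energy $E$ upwards, it is necessary and sufficient to mix
the periods over a relative range of about $2P/E$. In particular, the ordering by
period fails above every energy, and so does any ordering that disturbs periods
$T$ by only $o(T)$.

The converse in (C) also follows from (\ref{Y}). Suppose that $G$ has a pole at
$\beta-i\gamma$, with $\beta>0$ and $\gamma>E_0+(P+1)\sqrt{17\kappa}$. Poles come
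in conjugate pairs, so the sign of $\gamma$ is no restriction. Take
$1/\epsilon=17(P+1)$ and consider
\[
 H(L)=\sum_ja_je^{i\gamma T_j}g(L/2-T_j)
 =\frac1{2\pi i}\int_{\re z=P+1}G(z-i\gamma)\,e^{L(z/2+\epsilon z^2)}\,dz .
\]
Restricting the sum to $\mathcal A_L$, and adding the terms with $T_j$ replaced
by $-T_j$, changes it by $O(1)$. Indeed, every term affected has
$(L/2\mp T_j)^2\ge LT_j/4$, and $1/(16\epsilon)>P+1$. Consequently
\[
 |H(L)|\le\frac1\pi\int|Y_L(E)|\,e^{-\epsilon L(E-\gamma)^2}dE+O(1)
 \le e^{o(L)},
\]
where we used (\ref{Y}) and $\epsilon(\gamma-E_0)^2>(P+1)\kappa$. On the other
hand, indent the line as in (\ref{Gauss}), with $\delta<\beta/2$ and avoiding
poles. Up to $O(e^{\delta L})$, $H$ is a finite sum over poles $z$ of nonzero
polynomials in $L$ times $e^{L(z/2+\epsilon z^2)}$. The exponents are distinct,
since $z/2+\epsilon z^2$ is injective on $\re z>0$, and the one at $z=\beta$
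exceeds $\delta$. Such a sum is not $O(e^{\delta L})$ as the continuous variable
$L$ tends to infinity. This contradiction completes (C).

As a consequence, {\em RH holds if and only if the prime powers can be ordered so
that, with finitely many exceptions, no $n$ comes after an $n'>n^{1.08}$, and
$\sum\Lambda(n)n^{-1/2}\cos(E\log n)$ converges for almost all $E>14$.} If RH
holds, (B) supplies the ordering, because $E_*^{\rm c}(1.08)<13$. Conversely, (C)
confines any zero off the critical line to heights below 21, where it is
classical that there are none. Comparison with (\ref{Euler}) shows that the
content of RH lies in the bound on the distortion.

Finally, we comment on Maslov phases and on the scope of the results. Statement
(A) allows arbitrary phases, and (C) allows arbitrary signs. If the phases cancel
the pole at $P$, the hypothesis of (B) fails, and we have not determined the
sharp threshold. We also leave open the borderline case $E_0=E_*$. The limit of
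the reordered sum is the continuation of the semiclassical expression, so it is
the quantum density only to the extent that the trace formula is exact. The
orderings are constructed from the periods and amplitudes, and we have no closed
form for them.

To summarize, a periodic orbit sum can converge on the real axis with every term
left as it is, in an order that does not depend on the energy. The edge term of
the conventional truncation is canceled by interleaving orbits of different
periods. When that term comes from a single pole, (\ref{Estar}) and (\ref{Ec})
give exactly how much interleaving is required.

\end{document}
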